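\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\ }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notations}[theorem]{Notations}
\newtheorem{background}[theorem]{Background}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{The exact borderline of the central limit theorem
for strongly mixing, reversible Markov chains}}
\author{Claude}
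\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix an arbitrary bound on the strong mixing coefficients and an arbitrary
square-integrable bound $Q$ on the marginal quantile function. We show that
all functions of stationary reversible Markov chains obeying these bounds
satisfy a central limit theorem if and only if $u\,\tau(u)Q^2(u)$ stays
bounded as $u\to0$, where $\tau$ is an explicit transform of the mixing
rate. They all do so with normalization of order $\sqrt n$ if and only if
$\tau Q^2$ is integrable. The counterexamples are countable-state chains that
are absolutely regular at the prescribed rate. We also show that the possible
partial limit laws are precisely the Goldie--Steutel--Bondesson laws, and that
beyond the borderline a single chain has all of them. These results
strengthen the main theorem of a recent paper of Bradley and answer questions
raised there.
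\end{abstract}

\begin{center}
reversibility; strong mixing; absolute regularity; quantiles; partial limit laws
\end{center}

\section{Introduction}\label{sc1}

Under strong mixing, the central limit theorem (CLT) rests on a balance
between the mixing rate and the tail of the marginal distribution. For
general stationary sequences that balance is described by the theorems of
Doukhan, Massart and Rio \cite{DMR} and of Merlev\`ede and Peligrad
\cite{MP1,MP2}. For reversible Markov chains it can be more favorable. When
the mixing rate is exponential, a finite second moment is enough
\cite{CL1}, and this is false without reversibility.

Slower rates were studied by Bradley \cite{B25}, continuing \cite{B24}. For
each smooth, log-convex rate in a certain class, Theorem 5.5 of \cite{B25}
produces a reversible chain that has that rate, has fairly light tails, and
violates the CLT. Three matters were left open there.
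\begin{enumerate}
\item Is that theorem sharp, and how much does reversibility help at rates
between power-type and exponential? (Remarks 5.9(B) and 5.10 of \cite{B25}.)
\item Can a bound on the marginal distribution be prescribed in advance?
(Remark 5.6(G).)
\item Which partial limit laws can occur? (End of Remark 3.5.)
\end{enumerate}

This paper settles all three. Theorem \ref{thm:ex} gives a counterexample
for every prescribed rate and tail bound that violate one explicit condition,
with no regularity assumption on the rate. Theorem \ref{thm:clt} shows that
whenever the condition holds, so does a functional CLT. Theorem
\ref{thm:lim} restricts the partial limit laws of any strongly mixing
reversible chain, and our counterexample attains every law that it allows.

As an illustration, suppose that $\alpha(n)\le\exp(-n^q)$ with $0<q<1$, and
that $\bP(|X_0|>x)\asymp x^{-2}(\log x)^{-r}$ with $r>1$. The criteria of
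\cite{DMR,MP1} give a CLT for $r>1/q+1$. The condition proposed in
\cite[Remark 5.9(B)]{B25}, in its weaker form, amounts to $r\ge1/q$. The
exact condition for reversible chains turns out to be $r\ge1/q-1$.

Section \ref{sc2} fixes terminology and reviews earlier results. Sections
\ref{sc3} and \ref{sc4} state the new theorems, and Section \ref{sc5} applies
them to particular rates. Section \ref{sc6} contains preliminary lemmas, and
Sections \ref{sc7}--\ref{sc9} contain the proofs.

\section{Mixing rates, quantiles, and reversible chains}\label{sc2}

\begin{notations}\label{nt:basic}
Throughout, $Y=(Y_k,k\in\Z)$ is a strictly stationary Markov chain on a
standard Borel space, with marginal law $\pi$ and transition operator $P$. It
is assumed to be \emph{reversible}: $(Y_0,Y_1)$ and $(Y_1,Y_0)$ have the same
law. By the Markov property, its strong mixing and absolute regularity
coefficients are
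\[
\alpha(n)=\sup_{A,B}|\bP(Y_0\in A,Y_n\in B)-\pi(A)\pi(B)|,\qquad
\beta(n)=\int\|P^n(y,\cdot)-\pi\|_{\rm TV}\,\pi(dy),
\]
where $\|\mu-\mu'\|_{\rm TV}=\sup_A|\mu(A)-\mu'(A)|$. Both are nonincreasing
in $n$, and $\alpha(n)\le\beta(n)$.

A \emph{reversible functional} is a sequence $X_k=h(Y_k)$, where $h$ is real
and measurable, $EX_0=0$, $0<EX_0^2<\infty$, and $\alpha(n)\to0$. Mixing
coefficients always refer to $Y$. If $Y$ is real, countable-state,
irreducible and aperiodic, and $X=Y$, we call $X$ a \emph{simple chain}.

For a function $w$ on the state space put
\[
S_n(w)=\sum_{k=0}^{n-1}w(Y_k),\qquad S_n^*(w)=\max_{k\le n}|S_k(w)|,\qquad
\bar w=w-\pi(w).
\]
We write $S_n=S_n(h)$ and $\sigma_n^2=\var S_n$. The quantile function of a
random variable $W\ge0$ is $Q_W(u)=\inf\{t\ge0:\bP(W>t)\le u\}$, $0<u<1$. We
say that $X$ \emph{dissipates} if
\[
\sup_{r\in\R}\bP(|n^{-1/2}S_n-r|<c)\to0\quad\text{for every }c>0 .
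\]
\end{notations}

\begin{notations}
The operator $P$ is a self-adjoint contraction of $L^2(\pi)$. For real
$w\in L^2(\pi)$ let $\nu_w$ be the spectral measure of $\bar w$ on $[-1,1]$,
so that $\langle\bar w,P^k\bar w\rangle=\int t^k\nu_w(dt)$. If
$\alpha(n)\to0$ these covariances tend to $0$, so $\nu_w$ has no atom at
$\pm1$. Put $\cE(w)=\langle w,(I-P)w\rangle=\int(1-t)\nu_w(dt)$. By
reversibility,
\begin{equation}\label{eq:dir}
\langle w_1,(I-P)w_2\rangle
=\tfrac12E\bigl[(w_1(Y_1)-w_1(Y_0))(w_2(Y_1)-w_2(Y_0))\bigr].
\end{equation}
The letter $C$ denotes absolute constants that may change from line to line.
\end{notations}

\begin{theorem}[Kipnis and Varadhan \cite{KV}]\label{thm:kv}
Let $X$ be a reversible functional with $\int(1-t)^{-1}\nu_h(dt)<\infty$. Then
$\sigma_n^2/n\to\sigma^2:=\int\frac{1+t}{1-t}\nu_h(dt)\in(0,\infty)$, and
$(S_{[nt]}/(\sigma\sqrt n),\,0\le t\le1)$ converges in distribution in
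$D[0,1]$ to standard Brownian motion.
\end{theorem}

Here $\sigma^2>0$ because $\nu_h$ has no atom at $-1$.

\begin{background}\label{bg}
(A) Let $\kappa_n=\int_0^{\alpha(n)}Q_{|X_0|}^2(u)\,du$. Without
reversibility, a functional CLT holds if $\sum\kappa_n<\infty$ \cite{DMR}.
With normalization proportional to $E|S_n|$, one holds if $\kappa_n=o(1/n)$
and $\liminf\sigma_n^2/n>0$ \cite{MP1}, or more generally if
$\sum_{i\le n}i\kappa_i=o(\sigma_n^2)$ \cite{MP2}. Non-Markovian
counterexamples close to these conditions are given in \cite{B97}. For
reversible functionals, \cite{MP2} and Theorem \ref{thm:kv} together show that
$\kappa_n=O(1/n)$ suffices, since $\sigma_n^2/n\to\infty$ whenever Theorem
\ref{thm:kv} does not apply.

(B) Reversible processes with $\sigma_n^2/n\to\infty$ are studied in
\cite{ZWV,LPP,CCG}. Zhao, Woodroofe and Voln\'y \cite{ZWV} show that
$\sigma_n$ can then be the wrong normalization even when a CLT holds.

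(C) Two recent papers give converses for the normalization $\sqrt n$. Brown,
Rosenthal and Zhou \cite{BRZ} show that for irreducible aperiodic reversible
chains, the hypothesis of Theorem \ref{thm:kv} is necessary for tightness of
$S_n/\sqrt n$. Cuny and Lin \cite{CL2} show that all centered
$h\in L^2(\pi)$ satisfy the $\sqrt n$-CLT for an ergodic reversible chain only
if $I-P$ is invertible on the centered functions. Those results concern a
fixed chain, whereas the question here concerns rates and tails.
\end{background}

Call $f:[1,\infty)\to(0,1]$ \emph{admissible} if it is continuous, strictly
decreasing to $0$, log-convex, and $C^2$ on $(1,\infty)$, if $xf(x)$ is
eventually nonincreasing, and if $e^{cx}f(x)\to\infty$ for all $c>0$. Write
$\lambda_f=-f'/f$. The result to be improved is the following.

\begin{theorem}[Bradley {\cite[Theorem 5.5]{B25}}]\label{thm:br}
Let $f$ be admissible, and let $1\le g(x)\to\infty$. There is a simple chain
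with $\beta(n)\le f(n)$ for all $n$ and
\[
\int_0^{f(x)}Q_{|X_0|}^2(u)\,du=O\bigl(g(x)\lambda_f(x)\bigr)
\]
that dissipates, satisfies $\sigma_n^2\le ng(n)$ for all $n$ and
$\limsup_n\sigma_{Nn}/\sigma_n=N$ for all $N\in\N$, and whose rescaled partial
sums converge along a subsequence to the compound Poisson law with L\'evy
density $\frac12e^{-|x|}$.
\end{theorem}

\section{Partial limit laws --- a restriction imposed by reversibility}
\label{sc3}

\begin{notations}\label{nt:B}
A law $\mu$ is a \emph{partial limit law} of $X$ if
$(S_{n_j}-d_j)/b_j\to\mu$ in distribution for some $n_j\to\infty$,
$b_j\to\infty$ and $d_j\in\R$.

The \emph{Goldie--Steutel--Bondesson class} $\cB$ consists of the infinitely
divisible laws whose L\'evy measure has a density $l$ such that $l(x)$ and
$l(-x)$ are completely monotone on $(0,\infty)$. The zero density is allowed,
and the drift and Gaussian part are arbitrary. This class is closed under
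convolution and weak convergence; see \cite{BMS}. Put
\[
\chi_y(s)=\frac1{1-isy}-1\qquad(y,s\in\R).
\]
Since $1+\chi_y$ is the characteristic function of $y$ times a standard
exponential variable, $\exp\int\chi_y\,\rho(dy)$ is the characteristic
function of a law in $\cB$ for every finite measure $\rho$ on $\R$.
\end{notations}

\begin{theorem}\label{thm:lim}
Every partial limit law of a reversible functional belongs to $\cB$.
\end{theorem}

\begin{remark}
The class $\cB$ contains all stable laws and all gamma laws, but no
nondegenerate Poisson law. By contrast, a non-reversible countable-state chain
with finite variance can have every infinitely divisible law as a partial
limit law \cite{B83}. Theorem \ref{thm:ex} will show that $\cB$ cannot be
replaced by a smaller class.
\end{remark}

\section{The exact borderline --- arbitrary rates and tails}\label{sc4}

\begin{notations}
A \emph{rate} is a sequence $a=(a_n,n\in\N)$ in $(0,1]$ that tends to $0$. An
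\emph{envelope} is a nonincreasing function $Q:(0,1)\to[0,\infty)$ with
$0<\int_0^1Q^2<\infty$. Let $\cC(a,Q)$ be the class of reversible functionals
with $\alpha(n)\le a_n$ for all $n$ and $Q_{|X_0|}\le Q$. Define
$\tau:(0,1)\to[1,\infty)$ by
\begin{equation}\label{eq:tau}
\frac1{\tau(u)}=\min\Bigl\{1,\ \sup_{n\in\N}\frac1n\log\frac u{a_n}\Bigr\}.
\end{equation}
The right side is positive, nondecreasing, and Lipschitz in $\log u$. So
$\tau$ is continuous and nonincreasing. The definition gives two facts:
\begin{align}
&\text{if }\tau(u)>1,\text{ then }ue^{-n/\tau(u)}\le a_n\text{ for all }n;
\label{eq:T1}\\
&\text{for each }u\text{ there is }k\in\N\text{ with }
a_k\le ue^{-k/(2\tau(u))}.\label{eq:T2}
\end{align}
Thus, when it exceeds $1$, $\tau(u)$ is the time constant of the slowest
exponential decay that starts at height $u$ and stays below the rate. The two
conditions of interest are
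\begin{gather}
\limsup_{u\to0}\,u\,\tau(u)\,Q^2(u)<\infty,\tag{W}\\
\int_0^1\tau(u)\,Q^2(u)\,du<\infty.\tag{I}
\end{gather}
Since $\tau Q^2$ is nonincreasing, (I) implies (W).
\end{notations}

In the next three theorems, $a$ is any rate and $Q$ is any envelope.

\begin{theorem}\label{thm:clt}
Suppose that {\rm(W)} holds and $X\in\cC(a,Q)$. Put $b_n=E|S_n|/E|\zeta|$,
where $\zeta$ is standard normal. Then $(S_{[nt]}/b_n,\,0\le t\le1)$ converges
in distribution in $D[0,1]$ to standard Brownian motion. If {\rm(I)} holds,
then also $b_n\sim\sigma_n\sim\sigma\sqrt n$ for some $\sigma\in(0,\infty)$.
\end{theorem}

\begin{theorem}\label{thm:ex}
Suppose that {\rm(W)} fails, and let $0<g_n\to\infty$. There is a simple chain
$X$ with the following properties:
\begin{enumerate}
\item[(i)] $\beta(n)\le a_n$ for all $n\in\N$, and $Q_{|X_0|}\le Q$;
\item[(ii)] $X$ dissipates;
\item[(iii)] $\sigma_n^2\le ng_n$ for all $n$, and
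$\limsup_n\sigma_{Nn}/\sigma_n=N$ for all $N\in\N$;
\item[(iv)] the partial limit laws of $X$ are exactly the laws in $\cB$, and
each of them is attained with $d_j=0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:ex2}
Suppose that {\rm(I)} fails. There is a simple chain with properties {\rm(i)}
and {\rm(ii)} of Theorem \ref{thm:ex}.
\end{theorem}

\begin{remark}
(A) By the convergence of types theorem, (iv) excludes convergence of the whole
sequence of sums to a nondegenerate law under any normalization. Hence
\emph{every member of $\cC(a,Q)$ satisfies a CLT if and only if {\rm(W)} holds,
and every member satisfies one with normalization of order $\sqrt n$ if and
only if {\rm(I)} holds.} Both statements remain true if the class is restricted
to simple chains with $\beta(n)\le a_n$.

(B) Theorem \ref{thm:ex} covers every case of Theorem \ref{thm:br}. Indeed, let
$a_n=f(n)$ and let $Q$ be the quantile function of the chain in Theorem
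\ref{thm:br}. By Theorem \ref{thm:clt}, this pair violates (W). Theorem
\ref{thm:ex} then gives a chain with all the properties listed in Theorem
\ref{thm:br}, and with (iv) besides. The same reasoning applies to the bounded
examples of \cite[Theorem 4.4]{B25}.

(C) For exponential rates $\tau$ is bounded, so (I) is automatic, and one
recovers the CLT of \cite{CL1} mentioned in Section \ref{sc1}.

(D) Formula \eqref{eq:tau} is a discrete-time form of the transform by which
R\"ockner and Wang \cite{RW} pass from a decay rate to a weak Poincar\'e
inequality. Lemma \ref{lem:wp}(c) below is an inequality of their type. With
that idea, the sufficiency of (I) follows quickly from Theorem \ref{thm:kv}.
The substance of Theorem \ref{thm:clt} is the case $\sigma_n^2/n\to\infty$.
\end{remark}

\section{Particular rates --- the gain from reversibility}\label{sc5}

For $a_n=n^{-p}$ with $p\ge1$, one has $\tau(u)\asymp u^{-1/p}$, and (W) reads
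$Q^2(u)=O(u^{1/p-1})$. In this case the sufficiency of (W) also follows from
Background \ref{bg}(A). At faster rates the new criterion goes further.

\begin{corollary}\label{cor:sub}
Let $a_n=\exp(-n^q)$ with $0<q<1$, and put $\gamma=1/q-1$. Let $Q=Q_W$, where
$W\ge0$ and $0<EW^2<\infty$.

{\rm(A)} Every member of $\cC(a,Q)$ satisfies a CLT if and only if
$\bP(W>x)=O(x^{-2}(\log x)^{-\gamma})$.

{\rm(B)} Every member satisfies a CLT with normalization of order $\sqrt n$ if
and only if $E[W^2(\log^+W)^\gamma]<\infty$.
\end{corollary}

\begin{proof}
Put $L=\log(1/u)$ and $n=yL^{1/q}$. Then
$n^{-1}\log(u/a_n)=L^{-\gamma}(y^q-1)/y$, so $\tau(u)\asymp L^\gamma$ as
$u\to0$. Hence (W) says $Q^2(u)=O(u^{-1}L^{-\gamma})$, which inverts to the
tail bound in (A). For (B), compare $\int Q^2L^\gamma\,du$ with
$\int Q^2(\log^+Q)^\gamma\,du$. The set where $Q(u)\le u^{-1/4}$ contributes a
finite amount to both. Off that set $\log Q(u)\asymp L$ as $u\to0$, because
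$Q(u)=O(u^{-1/2})$.
\end{proof}

The criterion of \cite{DMR} at this rate is $E[W^2(\log^+W)^{1/q}]<\infty$. So
for the normalization $\sqrt n$, reversibility saves exactly one power of the
logarithm. This confirms and quantifies the suggestion in
\cite[Remark 5.10]{B25}.

Remark 5.9(B) of \cite{B25} asks whether a CLT holds when the factor $g(x)$ in
Theorem \ref{thm:br} is replaced by $o(1)$, or even by $O(1)$. The answer is
yes for regular rates, but not for all admissible rates.

\begin{corollary}\label{cor:q}
{\rm(A)} Let $f$ be admissible, with
$\liminf_{x\to\infty}\lambda_f(2x)/\lambda_f(x)>0$. If a reversible functional
satisfies $\alpha(n)\le f(n)$ for all $n$ and
$\int_0^{f(x)}Q_{|X_0|}^2=O(\lambda_f(x))$, then it satisfies the functional
CLT of Theorem \ref{thm:clt}.

{\rm(B)} There are an admissible $f$ and a simple chain with
$\beta(n)\le f(n)$ for all $n$ and
$\int_0^{f(x)}Q_{|X_0|}^2=o(\lambda_f(x))$ that has every law in $\cB$ as a
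partial limit law.
\end{corollary}

Part (A) applies to $x^{-p}$ and to $\exp(-x^q)$. Thus the factor $g$ cannot
be removed from Corollaries 5.7 and 5.8 of \cite{B25}.

\begin{proof}
In both parts take $a_n=f(n)$.

(A) Let $u=f(x)$ and $n=\lceil2x\rceil\le3x$. Since $\lambda_f$ is
nonincreasing, $\log(u/a_n)\ge x\lambda_f(2x)$. Hence
$\tau(u)\le\max\{1,3/\lambda_f(2x)\}=O(1/\lambda_f(x))$. For $Q=Q_{|X_0|}$ we
have $uQ^2(u)\le\int_0^uQ^2$, so (W) holds.

(B) Let $\theta_j=2^{-j^2}$ for $j\ge0$. We choose $x_1\ge2$ and
$x_{j+1}\ge x_j+2$ recursively, together with a nonincreasing $C^1$ function
$\lambda$ equal to $1$ on $[1,x_1]$ and to $\theta_j$ on $[x_j+1,x_{j+1}]$. Put
\[
f(x)=\exp\Bigl(-\int_1^x\lambda\Bigr),\qquad u_j=f(x_j+1)e^{\theta_j(x_j+1)}.
\]
With the earlier choices fixed, both $f(x_j)$ and $u_j$ tend to $0$ as
$x_j\to\infty$, because $\theta_{j-1}>\theta_j$. Take $x_j$ so large that
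\[
\theta_jx_j\ge j,\qquad u_j<1/j,\qquad
f(x_j)\sum_{1\le i<j}i\theta_i/u_i\le\theta_j/j .
\]
Then $\lambda_f=\lambda\to0$ and $x\lambda(x)\ge1$, so $f$ is admissible. By
log-convexity, $f(x)\ge u_je^{-\theta_jx}$ for all $x$, so
$\tau(u_j)\ge1/\theta_j$. Define an envelope by
$Q^2=\sum_{j\ge1}j\theta_ju_j^{-1}1_{(0,u_j]}$. Then
$u_j\tau(u_j)Q^2(u_j)\ge j$, so (W) fails. Also $u_j\ge e^{j-1}f(x_j)$. Hence,
for $x\in[x_j,x_{j+1}]$,
\[
\int_0^{f(x)}Q^2\le\frac{\theta_j}j+j\theta_je^{1-j}+\sum_{i>j}i\theta_i
=o(\theta_j),
\]
while $\lambda(x)\ge\theta_j$. Now apply Theorem \ref{thm:ex}.
\end{proof}

\section{Preliminaries}\label{sc6}

\noindent{\bf Sub-section 6A: Inequalities for reversible chains.}
The first lemma is the known forward--backward martingale estimate; see
\cite{Wu,LPP}. We include its proof.

\begin{lemma}\label{lem:max}
There is an absolute constant $C_0$ such that for real $w\in L^2(\pi)$ and
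$n\in\N$,
\[
\bigl\|S_n^*((I-P)w)\bigr\|_2+\bigl\|\max_{k\le n}|w(Y_k)-w(Y_0)|\bigr\|_2
\le C_0\sqrt{n\cE(w)} .
\]
\end{lemma}

\begin{proof}
Put $G=(I-P)w$, $D_i=w(Y_i)-Pw(Y_{i-1})$ and $D_i'=w(Y_{i-1})-Pw(Y_i)$. The
$D_i$ are martingale differences, and the $D_i'$ are martingale differences in
reversed time. Moreover
\begin{gather}
ED_i^2=ED_i'^2=\|w\|_2^2-\|Pw\|_2^2=2\cE(w)-\|G\|_2^2,\label{eq:D2}\\
S_k(G)=\sum_{i=1}^kD_i+w(Y_0)-w(Y_k).\label{eq:mart}
\end{gather}
In particular $ED_i^2$ and $\|G\|_2^2$ are at most $2\cE(w)$. Since
$D_i+D_i'=G(Y_{i-1})+G(Y_i)$, we have
$2S_k(G)=\sum_{i=1}^k(D_i+D_i')+G(Y_0)-G(Y_k)$. Doob's inequality in each time
direction, together with $E\max_{0\le k\le n}G^2(Y_k)\le(n+1)\|G\|_2^2$, bounds
the first term in the lemma. Then \eqref{eq:mart} bounds the second.
\end{proof}

We shall use the inequality
$|{\rm Cov}(\xi,\xi')|\le4\alpha(n)\|\xi\|_\infty\|\xi'\|_\infty$, valid when
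$\xi$ and $\xi'$ are real and depend on $(Y_i,i\le k)$ and $(Y_i,i\ge k+n)$
respectively \cite[Theorem 17.2.1]{IL}. For complex variables it holds with
$16$ in place of $4$. Taking $\xi$ to be a sign gives
\begin{equation}\label{eq:L1}
\|P^n\bar w\|_1\le4\alpha(n)\|w\|_\infty\quad\text{for bounded real }w.
\end{equation}

\begin{lemma}\label{lem:wp}
Suppose $\alpha(n)\le a_n$ for all $n$. Let $\eps\in(0,1)$ and
$\ell=8\tau(\eps)$. There is an even $m\ge2$ such that for all bounded real
$w$:
\begin{enumerate}
\item[(a)] $\|P^m\bar w\|_1\le4\eps e^{-2m/\ell}\|w\|_\infty$ and
$\|P^m\bar w\|_2^2\le4\eps\|w\|_\infty^2$;
\item[(b)] $\nu_w\bigl((1-\frac1{2\ell},1]\bigr)\le
4\eps e^{-m/\ell}\|w\|_\infty^2$;
\item[(c)] $\|\bar w\|_2^2\le2\ell\,\cE(w)+4\eps e^{-m/\ell}\|w\|_\infty^2$;
\item[(d)] if $n=\ell/\eps$ is an integer, then
$ES_n^*(\bar w)\le C\sqrt{n\ell}\,\|w\|_2+C\ell e^{-m/(4\ell)}\|w\|_\infty$.
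\end{enumerate}
\end{lemma}

\begin{proof}
Take $k$ from \eqref{eq:T2} with $u=\eps$, and let $m=2k$. Then
$\alpha(m)\le a_k\le\eps e^{-2m/\ell}$, so
\[
\int t^m\nu_w(dt)\le4\eps e^{-2m/\ell}\|w\|_\infty^2 .
\]
This and \eqref{eq:L1} give (a), since $t^{2m}\le t^m$. It also gives (b),
since $t^m\ge0$ and $1-\frac1{2\ell}\ge e^{-1/\ell}$. Part (c) follows from (b)
because $1\le2\ell(1-t)$ off the interval in (b).

For (d), write $\bar w=P^m\bar w+(I-P)U$ with $U=\sum_{k=0}^{m-1}P^k\bar w$. As
$m$ is even, (b) gives
\[
\cE(U)=\int\frac{(1-t^m)^2}{1-t}\,\nu_w(dt)
\le\int\min\Bigl\{m,\frac1{1-t}\Bigr\}\nu_w(dt)
\le2\ell\|w\|_2^2+4m\eps e^{-m/\ell}\|w\|_\infty^2 .
\]
By Lemma \ref{lem:max},
$ES_n^*(\bar w)\le n\|P^m\bar w\|_1+C_0\sqrt{n\cE(U)}$. Now use (a),
$n\eps=\ell$, and $me^{-m/\ell}\le\ell e^{-m/(2\ell)}$.
\end{proof}

\noindent{\bf Sub-section 6B: Star chains.}
Our counterexamples are chains with long geometric holding times, as in
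\cite{DMR,ZWV}. They are many-state versions of the three-state building blocks
of \cite{B24,B25}.

\begin{definition}
Let $\Sigma\subset\R\setminus\{0\}$ be countable. Let $\pi$ be a probability on
$\Sigma\cup\{0\}$ that charges every point, with $\pi(\Sigma)\le1/8$, and let
$\theta:\Sigma\to(0,1]$. The associated \emph{star chain} $X$ is the stationary
chain with
\[
P(x,0)=\theta(x),\qquad P(x,x)=1-\theta(x),\qquad
P(0,x)=\frac{\pi(x)\theta(x)}{\pi(0)}\qquad(x\in\Sigma),
\]
and with $P(0,0)\ge6/7$ equal to the remaining mass.
\end{definition}

A star chain is irreducible, aperiodic and reversible with respect to $\pi$,
and
\begin{equation}\label{eq:starE}
\cE(w)=\sum_{x\in\Sigma}\pi(x)\theta(x)(w(x)-w(0))^2 .
\end{equation}
A \emph{sojourn} is a maximal run of times spent at a state $x\in\Sigma$. Its
length is distributed as a geometric variable $\Gamma_x$ on $\N$ with parameter
$\theta(x)$. We have $\theta(x)^{-2}\le E\Gamma_x^2\le2\theta(x)^{-2}$.

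\begin{lemma}\label{lem:beta}
A star chain satisfies
$\beta(n)\le16\sum_{x\in\Sigma}\pi(x)e^{-n\theta(x)/2}$ for all $n\in\N$.
\end{lemma}

\begin{proof}
By the triangle inequality,
$\beta(n)\le2\sum_{x_1\in\Sigma}\pi(x_1)\|P^n(x_1,\cdot)-P^n(0,\cdot)\|_{\rm TV}$.
Run independent copies of the chain from $x_1$ and from $0$. The first round
lasts until the first copy reaches $0$. If the second copy is then at $0$, the
copies have met. Otherwise it is at some $x_2\in\Sigma$, and a new round starts
with the roles exchanged. Stationarity gives
$P^k(0,x)\le\pi(x)/\pi(0)\le2\pi(x)$ for every $k$. So the number of rounds is
finite almost surely, and the coupling inequality gives
\[
\beta(n)\le\sum_{r\ge1}\ \sum_{x_1,\dots,x_r\in\Sigma}
\Bigl(\prod_{i=1}^r2\pi(x_i)\Bigr)\bP(\Gamma_{x_1}+\dots+\Gamma_{x_r}>n),
\]
where the $r$ geometric summands are independent. For $0\le s\le\theta(x)/2$
one has $Ee^{s\Gamma_x}\le\theta(x)/(\theta(x)-s)\le2$. Taking
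$s=\min_i\theta(x_i)/2$ bounds the last probability by
$2^r\sum_ie^{-n\theta(x_i)/2}$. It remains to note that
$4\sum_{r\ge1}r(4\pi(\Sigma))^{r-1}\le16$.
\end{proof}

\begin{lemma}\label{lem:diss}
Suppose $\Sigma_0=-\Sigma_0\subset\Sigma$, the functions $\pi$ and $\theta$ are
even on $\Sigma_0$, and $\sum_{x\in\Sigma_0}\pi(x)x^2/\theta(x)=\infty$. Then
the star chain dissipates.
\end{lemma}

\begin{proof}
Fix $A>0$. Consider the sojourns inside $[0,n-1]$ whose state is in $\Sigma_0$
and whose sum has absolute value at most $A$. Let $V_n$ be the total of the
squares of their sums. By the ergodic theorem, almost surely
\[
V_n/n\to v(A):=\sum_{x\in\Sigma_0}\pi(x)\theta(x)x^2
E\bigl[\Gamma_x^2;\,|x|\Gamma_x\le A\bigr].
\]
By hypothesis $v(A)\to\infty$ as $A\to\infty$. Condition on the whole path
except the signs of these sojourns. Those signs are then independent and fair.
By the Berry--Esseen theorem, the conditional probability that $S_n$ lies in a
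given interval of length $2c\sqrt n$ is at most
$\min\{1,(c\sqrt n+CA)/\sqrt{V_n}\}$. Take expectations, let $n\to\infty$, and
then let $A\to\infty$.
\end{proof}

\noindent{\bf Sub-section 6C: A countable dense subset of $\cB$.}
A \emph{pattern} is a finite list ${\bf p}=(c_i,r_i^+,r_i^-)_{1\le i\le d}$ of
triples of positive rationals. Let $\mu_{\bf p}\in\cB$ be the law whose
characteristic function has logarithm (``exponent'')
\[
\sum_{i=1}^d\bigl(r_i^+\chi_{c_i/r_i^+}+r_i^-\chi_{-c_i/r_i^-}\bigr).
\]

\begin{lemma}\label{lem:dense}
The laws $\mu_{\bf p}$ are weakly dense in $\cB$.
\end{lemma}

\begin{proof}
Their closure is closed under convolution and contains the corresponding laws
with real parameters. Letting $r^-\to0$ or $r^+\to0$ shows that it contains the
laws with exponent $r\chi_y$ for all $r>0$ and $y\in\R$. Hence it contains
those with exponent $\int\chi_y\,\rho(dy)$ for finite $\rho$. It contains point
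masses and normal laws, by letting $r\to\infty$ in $r\chi_{c/r}$ and in
$r(\chi_{c/\sqrt r}+\chi_{-c/\sqrt r})$. By Bernstein's theorem, the L\'evy
measure of any law in $\cB$ is an increasing limit of L\'evy measures that
correspond to finite $\rho$. Dominated convergence in the L\'evy--Khintchine
formula finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:lim}}\label{sc7}

Suppose $(S_{n_j}-d_j)/b_j\to\mu$ in distribution. All limits below are as
$j\to\infty$. Write $n=n_j$ and $f=(h-d_j/n)/b_j$, so that $S_n(f)\to\mu$. The
constant $d_j/(nb_j)=S_n/(nb_j)-S_n(f)/n$ tends to $0$. Hence $\|f\|_1\to0$.

Step 1 refines the classical argument for infinite divisibility under strong
mixing. The geometrically stopped characteristic function of Step 2, and the
first estimates for it in Step 3, also appear in \cite{BRZ}, where they are used
to solve a Poisson equation. Complete monotonicity comes from Step 4.

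\step{Step 1. Sums of other lengths.}
Let $\phi_k(s)=Ee^{isS_k(f)}$. Split $S_{k+k'}(f)$ into blocks of lengths $k$
and $k'$, and shift the second block by $p$ time units. This gives
\[
|\phi_{k+k'}(s)-\phi_k(s)\phi_{k'}(s)|\le16\alpha(p)+2p|s|\,\|f\|_1 .
\]
Since $p$ is arbitrary, for each $s_0>0$ we get
\begin{equation}\label{eq:mult}
\delta_j:=\sup_{k,k'\ge0}\ \sup_{|s|\le s_0}
|\phi_{k+k'}(s)-\phi_k(s)\phi_{k'}(s)|\to0 .
\end{equation}
In particular $|\phi_{[n/p]}|^2\to|\hat\mu|^{2/p}$ for each $p\in\N$. So
$|\hat\mu|^2$ is an infinitely divisible characteristic function, and has no
zeros. Write $\hat\mu=e^\psi$ with $\psi$ continuous and $\psi(0)=0$.

For $k\le n$ we have $|\phi_k|\ge|\phi_n|-\delta_j$ on $[-s_0,s_0]$, and for
large $j$ this is bounded away from $0$. Let $\psi_k$ be the continuous
logarithm of $\phi_k$ there, with $\psi_k(0)=0$. Then $\psi_n\to\psi$. By
\eqref{eq:mult} and continuity in $s$, there are $\delta_j'\to0$ such that
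$|\psi_{k+k'}-\psi_k-\psi_{k'}|\le\delta_j'$ whenever $k+k'\le n$.

Fix $s\in[-s_0,s_0]$, and put $e_k=\psi_k(s)-(k/n)\psi_n(s)$ and
$e^*=\max_{k\le n}|e_k|$. For $k\le n/2$, comparison with $e_{2k}$ gives
$|e_k|\le(e^*+\delta_j')/2$. For $k>n/2$ we have
$|e_k|\le|e_{n-k}|+\delta_j'$, since $e_n=0$. Hence $e^*\le3\delta_j'$. Using
\eqref{eq:mult} again for $k>n$, we conclude that for every $s$,
\begin{equation}\label{eq:levy}
\phi_{k_j}(s)\to e^{t\psi(s)}\quad\text{whenever }k_j/n\to t\in[0,\infty).
\end{equation}

\step{Step 2. A geometric time.}
Fix $\lambda>0$ and $s\ne0$. For large $j$ put $r=1-\lambda/n\in(0,1)$. Let $N$
be independent of $Y$, with $\bP(N=k)=(1-r)r^{k-1}$ for $k\in\N$. For a function
$Z$ of modulus $1$ on the state space, let
\[
F_Z(y)=E\bigl[Z(Y_0)\cdots Z(Y_{N-1})\mid Y_0=y\bigr].
\]
Then $|F_Z|\le1$, and by the Markov property
\begin{equation}\label{eq:F}
F_Z=Z\,(1-r+rPF_Z).
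\end{equation}
Take $Z=e^{isf}$ and $F=F_Z$. The variable $N/n$ converges in distribution to
the exponential law with rate $\lambda$. So \eqref{eq:levy} gives
\begin{equation}\label{eq:piF}
\pi(F)\to\frac\lambda{\lambda-\psi(s)}\ne0 .
\end{equation}

\step{Step 3. The size of $f$.}
By \eqref{eq:F}, $|F-ZPF|\le2\lambda/n$. This has two consequences.

First, $\|F-PF\|_1\to0$. By \eqref{eq:L1},
$\|F-\pi(F)\|_1\le p\|F-PF\|_1+8\alpha(p)$ for every $p$. So $F(Y_0)$ converges
in probability to the nonzero constant in \eqref{eq:piF}.

Second, $E|F(Y_1)-PF(Y_0)|^2=\|F\|_2^2-\|PF\|_2^2\le4\lambda/n$. Therefore
\[
\|F(Y_0)-Z(Y_0)F(Y_1)\|_2=O(n^{-1/2}).
\]
By reversibility the same bound holds with $Y_0$ and $Y_1$ exchanged.
Substituting one bound in the other gives
$\|F(Y_0)(1-Z(Y_0)Z(Y_1))\|_2=O(n^{-1/2})$.

It follows that $\sqrt n\,(1-Z(Y_0)Z(Y_1))$ is tight. Since $f\to0$ in
probability, so is
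\[
\sqrt n\,(f(Y_0)+f(Y_1))=\frac{\sqrt n}{b_j}(X_0+X_1)-\frac{2d_j}{\sqrt n\,b_j}.
\]
The variable $X_0+X_1$ is not constant, for otherwise $X_{2k}=X_0$ for all $k$,
contrary to mixing. Hence $\sqrt n/b_j$ and $d_j/(\sqrt n\,b_j)$ are both
bounded. So $\sqrt n\,|f|$ is at most a fixed multiple of $1+|h|$, and dominated
convergence gives
\begin{equation}\label{eq:cube}
n\,\pi\bigl(\min\{|f|^3,1\}\bigr)\le\pi\bigl(nf^2\min\{|f|,1\}\bigr)\to0 .
\end{equation}

\step{Step 4. A self-adjoint operator.}
Let $\tilde f=f1_{\{|f|\le1\}}$, $z=s\tilde f/2$, and
\[
Z'=\frac{1+iz}{1-iz}=e^{2i\arctan z},\qquad F'=F_{Z'}.
\]
Then $|Z-Z'|\le(2+|s|^3)\min\{|f|^3,1\}$. By \eqref{eq:cube},
\begin{equation}\label{eq:FF}
|\pi(F)-\pi(F')|\le EN\cdot\|Z-Z'\|_1\to0 .
\end{equation}
Put $J=(I+rP)F'+1-r$. Equation \eqref{eq:F} for $Z'$ can be rearranged as
$(I-rP)F'-(1-r)=izJ$. The operator $A=(I-rP)(I+rP)^{-1}$ is bounded,
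self-adjoint, positive and invertible, and $A1=\kappa1$ with
$\kappa=(1-r)/(1+r)$. Hence
\[
(A-iz)J=(1-r)(1+\kappa)=2\kappa .
\]
Let $T=\frac12A^{-1/2}\tilde fA^{-1/2}$, where $\tilde f$ acts by
multiplication. This operator is bounded and self-adjoint, and it does not
depend on $s$. Let $\rho_j$ be its spectral probability measure for the unit
vector $1$. Since $A-iz=A^{1/2}(I-isT)A^{1/2}$ and
$A^{-1/2}1=\kappa^{-1/2}1$,
\[
(1+r)\pi(F')+1-r=\pi(J)=2\langle(I-isT)^{-1}1,1\rangle
=2\int\frac{\rho_j(dy)}{1-isy}.
\]

\step{Step 5. Conclusion.}
By the last display, \eqref{eq:piF} and \eqref{eq:FF}, for every $s$,
\[
\exp\Bigl(\lambda\int\chi_y(s)\,\rho_j(dy)\Bigr)\to
\exp\frac{\lambda\psi(s)}{\lambda-\psi(s)} .
\]
The limit is continuous in $s$ and $\cB$ is closed, so the limit is the
characteristic function of a law in $\cB$. As $\lambda\to\infty$ it tends to
$\hat\mu$. Hence $\mu\in\cB$. \qed

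\section{Proof of Theorem \ref{thm:clt}}\label{sc8}

\step{Step 0. Truncation.}
Let $H(\eps)=\int_0^\eps Q^2$. Given $\eps\in(0,1)$, take $\ell=8\tau(\eps)$ and
$m$ from Lemma \ref{lem:wp}, and put
\[
M=\frac1\eps\int_0^\eps Q,\qquad h'=\max\{-M,\min\{h,M\}\}.
\]
Since $Q\le M$ on $[\eps,1)$, and by the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:trunc}
\|h-h'\|_1\le\eps M,\qquad\|h-h'\|_2^2\le H(\eps),\qquad\eps M^2\le H(\eps).
\end{equation}

\step{Step 1. Linear growth of the variance.}
If $\int(1-t)^{-1}\nu_h(dt)<\infty$, then Theorem \ref{thm:kv} applies. Uniform
integrability gives $b_n\sim\sigma\sqrt n$, and all the conclusions follow. We
check that (I) leads to this case.

Apply the spectral projection for $(1-\frac1{2\ell},1]$ to
$h=\overline{h-h'}+\overline{h'}$. By \eqref{eq:trunc} and Lemma
\ref{lem:wp}(b),
\[
\nu_h\{t:(1-t)^{-1}>16\tau(\eps)\}
\le\bigl(\sqrt{H(\eps)}+2\sqrt\eps M\bigr)^2\le9H(\eps).
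\]
For $y>0$ let $\eps(y)$ be the length of the interval $\{u:16\tau(u)>y\}$.
Letting $\eps\downarrow\eps(y)$ gives
$\nu_h\{t:(1-t)^{-1}>y\}\le9H(\eps(y))$; if $\eps(y)=1$ this is trivial.
Integration over $y$ gives
\[
\int\frac{\nu_h(dt)}{1-t}\le144\int_0^1\tau Q^2 .
\]

From now on, assume that (W) holds and that $\int(1-t)^{-1}\nu_h(dt)=\infty$.

\step{Step 2. An approximate Poisson equation.}
The function $8\tau(u)/u$ is continuous and strictly decreasing, and it tends to
$\infty$ as $u\to0$. So for large $n$ there is a unique $\eps=\eps_n$ with
$n\eps=\ell$, and $\eps_n\to0$. We use Step 0 with this $\eps$, and suppress the
dependence on $n$. Put
\[
L=\ell M=n\int_0^\eps Q .
\]
By (W) there is $K$ such that, for large $n$ and all $u\le\eps$,
$Q^2(u)\le K/(u\tau(u))\le K/(u\tau(\eps))$. Therefore
\begin{equation}\label{eq:L}
L^2\le4Kn^2\eps/\tau(\eps)=32Kn .
\end{equation}
Define
\[
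U=\sum_{k=0}^{m-1}P^k\overline{h'},\qquad G=(I-P)U=h'-P^mh',\qquad
V=\cE(U)=\langle U,G\rangle .
\]
Then $\pi(U)=0$, $\|U\|_\infty\le2Mm$ and $\|G\|_\infty\le2M$. Since
$h-G=\overline{h-h'}+P^m\overline{h'}$, \eqref{eq:trunc} and Lemma
\ref{lem:wp}(a) give
\begin{equation}\label{eq:hG}
ES_n^*(h-G)\le n\|h-G\|_1\le6n\eps M=6L,\qquad
\|h-G\|_2\le3\sqrt{H(\eps)}\to0 .
\end{equation}
For every $\eta>0$, the spectral theorem gives
\[
V\ge\langle G,((1+\eta)I-P)^{-1}G\rangle\to\int\frac{\nu_h(dt)}{1+\eta-t}.
\]
Letting $\eta\downarrow0$ shows that $V\to\infty$. So by \eqref{eq:L},
\begin{equation}\label{eq:delta}
\delta:=L/\sqrt{nV}\to0 .
\end{equation}
Take $n$ so large that $\delta\le1$, that is, $\eps L^2\le\ell V$.

\step{Step 3. Moments of $U$.}
The integer $m$ may be much larger than $\ell$. The exponential factors in Lemma
\ref{lem:wp} compensate for this, because
\begin{equation}\label{eq:absorb}
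m^pe^{-m/(4\ell)}\le C\ell^p\qquad(p=1,2,4).
\end{equation}
By Lemma \ref{lem:wp}(c) and \eqref{eq:absorb},
$\|U\|_2^2\le2\ell V+C\eps L^2\le C\ell V$. Also $V\le2M\|U\|_2$. Thus
\begin{equation}\label{eq:U2}
\|U\|_2^2\le C\ell V,\qquad\|U\|_2\le CL .
\end{equation}
Next let $A=\langle U^3,G\rangle$. By \eqref{eq:dir} and the identity
$(x-y)(x^3-y^3)=\frac34(x^2-y^2)^2+\frac14(x-y)^4$,
\[
A=\tfrac34\,\cE(U^2)+\tfrac18\,E(U(Y_1)-U(Y_0))^4 .
\]
Apply Lemma \ref{lem:wp}(c) to $U^2$, and use \eqref{eq:absorb} and
\eqref{eq:U2}. This gives
\[
\|U^2\|_2^2\le\|U\|_2^4+C\ell A+C\eps L^4\le C\ell(A+L^2V).
\]
On the other hand $A\le2M\|U\|_2\|U^2\|_2$. Hence $A^2\le CL^2V(A+L^2V)$, which
forces $A\le CL^2V$. We have shown that
\begin{equation}\label{eq:U4}
\cE(U^2)+E(U(Y_1)-U(Y_0))^4\le CL^2V .
\end{equation}

\step{Step 4. The martingale.}
Let $D_k=U(Y_k)-PU(Y_{k-1})$ and $v=ED_1^2$. By \eqref{eq:D2} and
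\eqref{eq:hG}, $v=2V-\|G\|_2^2\sim2V$. The variable $D_1$ equals
$U(Y_1)-U(Y_0)$ minus its conditional expectation given $Y_0$. So
\eqref{eq:U4} gives Lyapunov's condition:
\begin{equation}\label{eq:lyap}
\frac{nED_1^4}{(nv)^2}\le\frac{CL^2V}{nv^2}=O(\delta^2)\to0 .
\end{equation}

The conditional variance of $D_k$ given the past is the value at $Y_{k-1}$ of
\[
P(U^2)-(PU)^2=w-(I-P)(U^2),\qquad\text{where }w=G\,(U+PU).
\]
Here $\pi(w)=v$, $\|w\|_\infty\le8M^2m$, and
$\|w\|_2\le4M\|U\|_2\le CM\sqrt{\ell V}$. By Lemma \ref{lem:wp}(d) and
\eqref{eq:absorb},
\[
ES_n^*(\bar w)\le CL\sqrt{nV}+CL^2\le C\delta nV .
\]
By Lemma \ref{lem:max} and \eqref{eq:U4},
$ES_n^*((I-P)(U^2))\le CL\sqrt{nV}=C\delta nV$. Therefore
\begin{equation}\label{eq:qv}
\frac1{nv}\,E\max_{k\le n}
\Bigl|\sum_{i=1}^kE(D_i^2\mid Y_0,\dots,Y_{i-1})-kv\Bigr|\to0 .
\end{equation}

We now use the martingale functional CLT \cite{He}: if a martingale difference
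array satisfies Lindeberg's condition, and the sum of its first $[nt]$
conditional variances tends to $t$ in probability for each $t\in[0,1]$, then its
partial sum process converges to standard Brownian motion in $D[0,1]$. By
\eqref{eq:lyap} and \eqref{eq:qv}, this applies to
$(nv)^{-1/2}\sum_{i\le nt}D_i$.

\step{Step 5. The remainder.}
By Lemma \ref{lem:max} applied to $U^2$, \eqref{eq:U2} and \eqref{eq:U4},
\[
E\max_{0\le k\le n}U^2(Y_k)\le CL^2+CL\sqrt{nV}\le C\delta nV .
\]
Together with \eqref{eq:mart}, \eqref{eq:hG} and \eqref{eq:delta}, this gives
\[
E\max_{k\le n}\Bigl|S_k-\sum_{i=1}^kD_i\Bigr|\le6L+C\sqrt{\delta nV}
=o(\sqrt{nv}).
\]
Hence $S_{[nt]}/\sqrt{nv}$ converges to standard Brownian motion. The variables
$(nv)^{-1/2}\sum_{i\le n}D_i$ have second moment $1$, so they are uniformly
integrable. The last display therefore also gives
$E|S_n|/\sqrt{nv}\to E|\zeta|$, that is, $b_n\sim\sqrt{nv}$. \qed

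\section{Proofs of Theorems \ref{thm:ex} and \ref{thm:ex2}}\label{sc9}

Steps 1--5 prove Theorem \ref{thm:ex}, and Step 6 proves Theorem \ref{thm:ex2}.
As in \cite{B24,B25}, the chain has infinitely many levels, each of which
dominates on its own time scale. The levels run through a dense family of target
laws, as in Doeblin's construction of a universal law.

\step{Step 1. The construction.}
Suppose (W) fails. Since $uQ^2(u)\to0$, we have $\tau(u)\to\infty$ as $u\to0$.
Let ${\bf p}_1,{\bf p}_2,\dots$ be a sequence in which every pattern occurs
infinitely often. We build a star chain with $\Sigma=\bigcup_j\Sigma_j$, where
the finite disjoint sets $\Sigma_j$ are defined recursively.

\step{Sub-step 1A. The form of level $j$.}
Write ${\bf p}_j=(c_i,r_i^+,r_i^-)_{i\le d}$, and put
\[
c=\max_ic_i,\qquad\Lambda=2/\min_{i,\pm}r_i^\pm,\qquad\eta=2^{-j}/(32d).
\]
The level depends on two parameters, $B_j>0$ and $u_j\in(0,1)$. With
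$\tau_j=\tau(u_j)$, they are required to satisfy
\begin{equation}\label{eq:Bu}
u_j\tau_jQ^2(u_j)\ge B_j,\qquad
\tau_j\ge2^j\Lambda\max\{1,\max_{i,\pm}r_i^\pm\}.
\end{equation}
For any $B_j$, there are arbitrarily small $u_j$ that do so. Note that
$\tau_j>1$. Put $y_j=(B_j/(u_j\tau_j))^{1/2}\le Q(u_j)$. Choose distinct numbers
\[
x_i\in\bigl[(1-2^{-j})y_jc_i/c,\ y_jc_i/c\bigr]\qquad(1\le i\le d)
\]
outside the earlier levels, and let $\Sigma_j=\{\pm x_1,\dots,\pm x_d\}$. Define
\begin{equation}\label{eq:level}
\pi(\pm x_i)=\eta u_j,\qquad\theta(\pm x_i)=\frac{\Lambda r_i^\pm}{\tau_j},
\qquad n_j=\Bigl\lceil\frac{\tau_j}{\Lambda\eta u_j}\Bigr\rceil,\qquad
b_j=\frac{y_j\tau_j}{\Lambda c}.
\end{equation}
Then
\begin{equation}\label{eq:mass}
\pi(\Sigma_j)=2^{-j}u_j/16,\qquad
2/\tau_j\le\theta(x)\le2^{-j}\ \text{ and }\ |x|\le Q(u_j)\ \text{ for }
x\in\Sigma_j .
\end{equation}
Put
\[
s_j^2=\sum_{x\in\Sigma_j}\pi(x)x^2,\qquad
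w_j^2=\sum_{x\in\Sigma_j}\frac{\pi(x)x^2}{\theta(x)},\qquad
\theta_j=\max_{x\in\Sigma_j}\theta(x).
\]
Each of $w_j^2$, $s_j^2/\theta_j$, $\tau_js_j^2$ and $b_j^2/n_j$ lies between
two positive multiples of $B_j$. The multipliers depend only on $j$ and
${\bf p}_j$, and not on $B_j$ or $u_j$.

\step{Sub-step 1B. The choice of parameters.}
Let $W_j=1+\sum_{i<j}w_i$. First choose $B_j$ so large that, for every $u_j$
satisfying \eqref{eq:Bu},
\begin{equation}\label{eq:dom}
\min\{b_j^2/n_j,\ s_j^2/\theta_j\}\ge j^3W_j^2 .
\end{equation}
With $B_j$ fixed, letting $u_j\to0$ makes $s_j\to0$ and $n_j\to\infty$, while
$w_j$ stays bounded. Since $g_n\to\infty$, we can therefore choose $u_j$
satisfying \eqref{eq:Bu} and so small that
\begin{gather}
\min\{\sqrt n\,s_j,\ C_0w_j\}\le2^{-j}\sqrt{g_n}\quad\text{for all }n\in\N,
\label{eq:g}\\
n_j>n_{j-1},\qquad u_jn_{j-1}\le1,\qquad s_j\le2^{-j}s_{j-1}\qquad
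\text{if }j\ge2.\label{eq:sep}
\end{gather}
This completes the recursion. By \eqref{eq:mass}, $\pi(\Sigma)\le1/16$. Let $X$
be the resulting star chain.

\step{Step 2. Proof of (i).}
By Lemma \ref{lem:beta}, \eqref{eq:mass} and \eqref{eq:T1},
\[
\beta(n)\le\sum_j2^{-j}u_je^{-n/\tau_j}\le a_n .
\]
If $\Sigma_j$ contains a state with $|x|>Q(u)$, then $u_j<u$. Hence
$\bP(|X_0|>Q(u))\le u$, which means $Q_{|X_0|}(u)\le Q(u)$. In particular
$EX_0^2<\infty$. Since $\pi$ is symmetric, $EX_0=0$. So $X$ is a simple chain.

\step{Step 3. Proof of (ii).}
Apply Lemma \ref{lem:diss} to the union of the infinitely many levels whose
pattern is the single triple $(\frac12,\frac12,\frac12)$. Each contributes
$w_j^2\ge s_j^2/\theta_j\ge1$ to the series in that lemma.

\step{Step 4. Proof of (iii).}
Let $h_j(x)=x1_{\Sigma_j}(x)$, so that $\pi(h_j)=0$ and $\|h_j\|_2=s_j$. Let
$f_j(x)=x/\theta(x)$ on $\Sigma_j$, and $f_j=0$ elsewhere. A direct check gives
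$(I-P)f_j=h_j$, and \eqref{eq:starE} gives $\cE(f_j)=w_j^2$. By Minkowski's
inequality and Lemma \ref{lem:max},
\begin{equation}\label{eq:hj}
\|S_n(h_j)\|_2\le\min\{ns_j,\ C_0\sqrt n\,w_j\}.
\end{equation}
Summing over $j$ and using \eqref{eq:g} gives $\sigma_n\le\sqrt{ng_n}$.

Fix $N\in\N$. Let $k_j=\lceil1/(j\theta_j)\rceil$ and $k=Nk_j$. Then
$k_j\to\infty$ and $k\theta_j\to0$. For $0\le p\le k$, the inequality
$1-t^p\le p(1-t)$ on $[-1,1]$ and \eqref{eq:starE} give
\[
\|h_j(X_p)-h_j(X_0)\|_2^2\le2p\,\cE(h_j)\le2k\theta_js_j^2=o(s_j^2).
\]
Hence $\|S_k(h_j)\|_2\sim ks_j$. By \eqref{eq:hj}, \eqref{eq:dom} and
\eqref{eq:sep},
\[
\sum_{i<j}\|S_k(h_i)\|_2\le C_0\sqrt k\,W_j\le\frac{C_0ks_j}j,\qquad
\sum_{i>j}\|S_k(h_i)\|_2\le2^{-j}ks_j .
\]
So $\sigma_{Nk_j}\sim Nk_js_j$ for each $N$, and therefore
$\sigma_{Nk_j}/\sigma_{k_j}\to N$. The bound $\sigma_{Nn}\le N\sigma_n$ holds for
every stationary sequence. This proves (iii).

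\step{Step 5. Proof of (iv).}
By \eqref{eq:dom}, $b_j\to\infty$. Fix a pattern ${\bf p}$, and let $j\to\infty$
through the indices with ${\bf p}_j={\bf p}$. We shall show that
$S_{n_j}/b_j\to\mu_{\bf p}$ in distribution. Lemma \ref{lem:dense} and a
diagonal argument then yield every law in $\cB$, and Theorem \ref{thm:lim}
excludes all others.

\step{Sub-step 5A. Cycles.}
Let $t_0<t_1<\cdots$ be the nonnegative times at which $X$ is at $0$. Put
$\xi_k=X_{t_{k-1}+1}$ and $Z_k=\sum_{t_{k-1}\le t<t_k}X_t$. The pairs
$(\xi_k,Z_k)$ are independent and identically distributed, and $\xi_k$ has law
$P(0,\cdot)$. Given $\xi_k=x\in\Sigma$, the variable $Z_k$ is distributed as
$x\Gamma_x$. If $\xi_k=0$ then $Z_k=0$.

Let $N_n$ be the number of $k\ge1$ with $t_k\le n$. Then $N_n\le n$, and
$N_n/n\to\pi(0)$ almost surely. The difference $S_n-\sum_{k\le N_n}Z_k$ is
bounded by the total of the absolute sums over the sojourns, if any, that
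contain the times $0$ and $n$. By stationarity it is tight. So it suffices to
treat $b_j^{-1}\sum_{k\le N_{n_j}}Z_k$, which we split according to the level
of $\xi_k$.

\step{Sub-step 5B. The other levels.}
The variable $Z_k1\{\xi_k\in\bigcup_{i<j}\Sigma_i\}$ has mean
$\sum_{i<j}\pi(h_i)/\pi(0)=0$ and second moment at most $4W_j^2$. By
Kolmogorov's maximal inequality and \eqref{eq:dom}, the contribution of the lower
levels tends to $0$ in probability. By \eqref{eq:mass} and \eqref{eq:sep}, the
probability that some $\xi_k$ with $k\le n_j$ lies in a higher level is at most
$2n_j\sum_{i>j}\pi(\Sigma_i)\le2^{-j}$.

\step{Sub-step 5C. Level $j$.}
By \eqref{eq:level}, the states $\pm x_i$ of level $j$ satisfy
\[
\pi(0)n_jP(0,\pm x_i)\to r_i^\pm,\qquad
\frac{x_i}{b_j\,\theta(\pm x_i)}\to\frac{c_i}{r_i^\pm}.
\]
Also $\theta(x)\Gamma_x$ converges in distribution to a standard exponential
variable as $\theta(x)\to0$. Hence the characteristic function of
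$b_j^{-1}\sum_{k\le\pi(0)n_j}Z_k1\{\xi_k\in\Sigma_j\}$, namely
\[
\Bigl(1+\sum_{x\in\Sigma_j}P(0,x)\bigl(Ee^{isx\Gamma_x/b_j}-1\bigr)
\Bigr)^{[\pi(0)n_j]},
\]
converges to that of $\mu_{\bf p}$. For fixed $\delta>0$, the probability that
$\xi_k\in\Sigma_j$ for some $k$ with $|k-\pi(0)n_j|\le\delta n_j$ has upper limit
at most $4\delta\sum_i(r_i^++r_i^-)$. So the upper limit of summation
$\pi(0)n_j$ may be replaced by $N_{n_j}$. This proves (iv), and with it Theorem
\ref{thm:ex}. \qed

\step{Step 6. Proof of Theorem \ref{thm:ex2}.}
Suppose (I) fails. Since $Q^2$ is integrable, $\tau(u)\to\infty$ as $u\to0$.
Choose $j_0\ge1$ such that $\tau_j:=\tau(2^{-j})\ge4$ and $Q(2^{-j})>0$ for all
$j\ge j_0$. For these $j$ choose distinct numbers
$x_j\in[\frac12Q(2^{-j}),Q(2^{-j})]$. Let $X$ be the star chain with
\[
\Sigma=\{\pm x_j:j\ge j_0\},\qquad\pi(\pm x_j)=2^{-j}/128,\qquad
\theta(\pm x_j)=4/\tau_j .
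\]
As in Step 2, $Q_{|X_0|}\le Q$ and $EX_0=0$.

For $\lambda>0$, apply \eqref{eq:T1} at $u=2^{-j}$ for the least $j\ge j_0$ with
$1/\tau_j\le\lambda$. This gives
$\sum_{j:\,1/\tau_j\le\lambda}2^{-j}\le2a_ne^{n\lambda}$. By Lemma
\ref{lem:beta},
\[
\beta(n)\le\frac14\sum_{j\ge j_0}2^{-j}e^{-2n/\tau_j}
=\frac14\int_0^\infty2ne^{-2n\lambda}
\sum_{j:\,1/\tau_j\le\lambda}2^{-j}\,d\lambda\le a_n .
\]
Finally, since $\tau Q^2$ is nonincreasing,
\[
\sum_{j\ge j_0}2^{-j}\tau_jQ^2(2^{-j})\ge\int_0^{2^{1-j_0}}\tau Q^2=\infty .
\]
So $\sum_{x\in\Sigma}\pi(x)x^2/\theta(x)=\infty$, and $X$ dissipates by Lemma
\ref{lem:diss}. \qed

\end{document}
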